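\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Random walks with vanishing randomness]{Local limit theorem and Edgeworth expansions for random walks on $GL(d,\R)$ with vanishing randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local limit theorem and Edgeworth expansions of every order for products of independent, bounded, invertible matrices whose randomness may vanish like a small power of time. Contraction is not assumed, and the laws may be finitely supported. The only other condition is a lower bound on an explicit variance, and the estimates depend polynomially on it. The proofs rest on an inequality valid for every independent sequence in $GL(d,\R)$, with no moment or compactness hypothesis: each gap between singular values is exponentially large in a sum of one-step coefficients. For identically distributed matrices we obtain a polynomial lower bound in the Goldsheid--Margulis theorem.
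\end{abstract}
\maketitle

\section{Introduction}
Limit theorems for sums of independent random variables do not require the summands to be equally random. For bounded summands the central limit theorem (CLT) holds as soon as the variances have a divergent sum, and the local CLT also tolerates summands which become more and more deterministic. In this paper we ask whether this remains so for
$$
S_n(x)=\ln\|A_n\cdots A_1x\|,
$$
where the $A_j$ are independent invertible matrices and $x$ is a unit vector.

For iid matrices the theory goes back to Furstenberg \cite{Fur}. Simplicity of the Lyapunov spectrum is due to Guivarc'h and Raugi \cite{GR} and to Goldsheid and Margulis \cite{GM}, and the limit theorems built on it are due to Le Page \cite{LP} and many others, see \cite{BQ}. We refer to \cite{BM,GQX} for recent local limit theorems, to \cite{FP} for Edgeworth expansions, and to \cite{Li} for a spectral gap at high frequencies. The classical proofs of simplicity pass through a stationary measure and do not bound the gaps from below.

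Without stationarity, exponential growth of the norm was proved by Goldsheid \cite{Gol} and by Gorodetski and Kleptsyn \cite{GK}. Gorodetski, Kleptsyn and Monakov \cite{GKM} proved the CLT in $SL(2,\R)$ for laws taken from a compact non-degenerate family, and pointed to the gaps between singular values as the missing ingredient in higher dimensions. Such gaps were obtained for absolutely continuous noise in \cite{AFGQ,BDQ}. In particular, Bednarski, DeWitt and Quas \cite{BDQ} found the optimal rate $\eps^2$ for noise of size $\eps$. Becker and Breuillard \cite{BB} bounded the probability of lying exactly on a subvariety in terms of a sum of one-step coefficients.

The closest work is that of Hafouta. Assuming contraction on average at a rate which is uniform in time, he proved a Berry--Esseen theorem in every dimension \cite{H1}. Under further transitivity and support conditions he obtained the local CLT and a first order expansion, and for connected supports with a quantitative form of transitivity, expansions of all orders \cite{H2}. These limit theorems do not apply when the contraction fades with time. A basic example is
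\begin{equation}\label{ex}
A_j=g_j+\eps_jX_j,\qquad \eps_j\to0,
\end{equation}
where the $g_j$ are arbitrary deterministic matrices, bounded together with their inverses, and the entries of $X_j$ are independent signs.

Here contraction is a conclusion, and its rate is controlled. Theorem \ref{CON} holds for all independent sequences in $GL(d,\R)$. From it we derive a CLT in the spirit of Dobrushin \cite{Dob} for sparse or rare randomness. We then prove a local CLT, down to stretched exponentially small scales, and Edgeworth expansions of all orders, with errors polynomial in a measure $\beta$ of non-degeneracy. They apply to \eqref{ex} whenever $\eps_j$ decays no faster than $j^{-c}$, for a small $c>0$. As far as we know, the polynomial bound on the Lyapunov gaps is new even for iid matrices.

Our approach to contraction is an induction on the number of gaps already found. Between two known gaps the product is approximated by a product of smaller matrices, which become independent after conditioning. Concavity of $\ln\det$ forces the smaller product to grow, and this yields a new gap with polynomially small probability. A counting argument then amplifies that probability. The counting argument is a variant of the pivotal times of Gou\"ezel \cite{Gou}, adapted to linear groups by P\'eneau \cite{Pen}. We also use the avalanche principle \cite{GS} and the device of multiplying by elements in general position \cite{AMS}. Passing to a quotient of two subspaces in order to see an intermediate gap appears in \cite{BDQ}.

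For the characteristic functions we use cumulants near the origin, as in \cite{SS}. Away from the origin we exhibit cross ratios of a prescribed size, which play the role of Dolgopyat's non-integrability condition \cite{Dol}.

\section{Preliminaries and main results}
Throughout, $d\ge2$ and $A_1,A_2,\dots$ are independent random elements of $GL(d,\R)$. We write $s_1(g)\geq\dots\ge s_d(g)$ for the singular values of $g$, and
$$
\gamma_i(g)=s_{i+1}(g)/s_i(g),\qquad N(g)=\max(\|g\|,\|g^{-1}\|).
$$
A random invertible operator $W$ on a Euclidean space is called \emph{$\eps$-contracting} if for all nonzero vectors $v,v'$ and all nonzero linear forms $f,f'$,
\begin{equation}\label{cr}
\bbP\Big(|f(Wv)f'(Wv')-f(Wv')f'(Wv)|<\eps|f(Wv)f'(Wv')|\Big)\ge1-\eps .
\end{equation}
This is a probabilistic version of Birkhoff's cross ratio condition. It passes from $W$ to $LWR$ whenever $(L,R)$ is an invertible pair independent of $W$.

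Let $\cP_k$ be the space of homogeneous polynomials of degree $k$ in the entries of a $d\times d$ matrix, with norm $\|Q\|=\max_{\|g\|=1}|Q(g)|$. For integers $D$ and $q_0$, which will depend only on $d$, set
\begin{align*}
\alpha(A)&=\min\{\E[Q(A/\|A\|)^2]:Q\in\cP_D,\ \|Q\|=1\},\\
\eta(A)&=\sup\{p\,\alpha(B)^{q_0}:\ \bbP(A\in\cdot)\ge p\,\bbP(gBh\in\cdot)\}.
\end{align*}
The supremum is over $p\in(0,1]$, deterministic $g,h\in GL(d,\R)$ and random invertible $B$. Up to constants, $\alpha(A)$ is the least eigenvalue of a matrix of moments. It is positive unless the law of $A$ is carried by a hypersurface of degree $D$. Note that $\eta(A)\ge\alpha(A)^{q_0}$.

\begin{theorem}[Contraction]\label{CON}
There are $D,q_0,C,c>0$, depending only on $d$, such that the following holds for every independent sequence $(A_j)$. Let $T_n=\sum_{j\le n}\eta(A_j)$. Then for $1\le i<d$ the operator $\wedge^i(A_n\cdots A_1)$ is $Ce^{-cT_n}$-contracting, and
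$$
\bbP\big(\gamma_i(A_n\cdots A_1)\ge Ce^{-cT_n}\big)\le Ce^{-cT_n}.
$$
\end{theorem}

For the limit theorems we fix $n$ and a unit vector $x$. The laws may depend on $n$. Put $\sigma_n^2=\Var(S_n(x))$ and $\hat S_n=(S_n(x)-\E S_n(x))/\sigma_n$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density.

\begin{assumption}[Boundedness]\label{A0}
Almost surely $N(A_j)\le M$ for all $j\le n$.
\end{assumption}

\begin{theorem}[A CLT for sparse randomness]\label{CLT}
Let Assumption \ref{A0} hold, and suppose that $\sum\eta(A_j)\ge1$ over any $\tau$ consecutive indices in $[1,n]$. Then, with $C=C(d,M)$,
$$
\sup_u|\bbP(\hat S_n\le u)-\Phi(u)|\le C(\tau/\sigma_n)^{2/5}.
$$
\end{theorem}
For instance, suppose that each $A_j$ is drawn with probability $p_n$ from a fixed law with $\alpha>0$, and is otherwise arbitrary subject to Assumption \ref{A0}. Then the CLT holds as soon as $p_n\sigma_n\to\infty$.

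The finer results use a coefficient which is positive for much smaller supports. For subspaces $E,F\subset\mathfrak{sl}(d,\R)$ of the same dimension, let $\operatorname{dist}(E,F)$ be the sine of the angle between their Pl\"ucker vectors. With $A'$ an independent copy of $A$, let
$$
\beta(A)=\min_{0\ne E\subsetneq\mathfrak{sl}(d,\R)}\E\big[\operatorname{dist}(AEA^{-1},A'EA'^{-1})^2\big].
$$
Then $\beta(A)>0$ exactly when the matrices $g^{-1}g'$, with $g,g'\in\operatorname{supp}(A)$, generate a group which is Zariski dense modulo scalars (see the proof of Proposition \ref{blocks}).

\begin{assumption}[Non-degeneracy]\label{A1}
For some $\beta\in(0,\frac12]$, which may depend on $n$, we have $\beta(A_j)\ge\beta$ for all $j\le n$.
\end{assumption}

In the next three theorems Assumptions \ref{A0} and \ref{A1} are in force, $C$ is a constant depending only on $d$ and $M$, and we suppose that
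$$
\rho_n:=\beta^{-C}n^{-1/2}\le1 .
$$

\begin{theorem}[Growth of the gaps and of the variance]\label{VAR}
For $1\le i<d$,
$$
\bbP\big(\gamma_i(A_n\cdots A_1)\ge Ce^{-\beta^Cn}\big)\le Ce^{-\beta^Cn},\qquad \beta^Cn\le\sigma_n^2\le\beta^{-C}n .
$$
In particular, in the iid case any two consecutive Lyapunov exponents differ by at least $\beta^C$.
\end{theorem}

\begin{theorem}[A local CLT]\label{LLT}
For all $u\in\R$ and $\exp(-n^{1/5})\le h\le1$,
$$
\left|\frac{\sigma_n}{h}\,\bbP\big(u\le S_n(x)\le u+h\big)-\varphi\Big(\frac{u-\E S_n(x)}{\sigma_n}\Big)\right|\le C\rho_n .
$$
\end{theorem}

Let $\lambda_p$ be the $p$-th cumulant of $\hat S_n$. Define the Edgeworth polynomials $\pi_j$ and the expansions $\mathcal E_r$ by
$$
1+\sum_{j\ge1}w^j\pi_j(z)=\exp\Big(\sum_{p\ge3}\lambda_pw^{p-2}\frac{z^p}{p!}\Big),\qquad
\mathcal E_r=\Phi+\sum_{j=1}^r\pi_j\Big(-\frac d{du}\Big)\Phi .
$$
Thus $\mathcal E_0=\Phi$ and $\mathcal E_1(u)=\Phi(u)-\frac16\lambda_3(u^2-1)\varphi(u)$.

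\begin{theorem}[Edgeworth expansions of all orders]\label{EDGE}
For every $r\ge0$ there is $C_r=C_r(d,M)$ such that the coefficients of $\pi_r$, $r\ge 1$, are at most $C_r\rho_n^r$, and
$$
\sup_u|\bbP(\hat S_n\le u)-\mathcal E_r(u)|\le C_r\rho_n^{\,r+1}.
$$
\end{theorem}
For fixed $\beta$ these are the classical rates. If $\beta\ge n^{-c}$ with $c<1/(2C)$, then $\rho_n$ is still a negative power of $n$.

\subsection{On the verification and the scope of Assumption \ref{A1}}
Consider \eqref{ex} with $N(g_j)$ bounded and $\eps_j$ small. More generally, let the $X_j$ be uniformly bounded, with covariance matrices uniformly bounded from below. Since $\mathfrak{sl}(d,\R)$ is simple, the map $g\mapsto gEg^{-1}$ has nonzero differential, uniformly in $E$ by compactness. Taylor's formula then gives $\beta(A_j)\ge c\eps_j^2$.

\begin{remark}
Some restriction to powers of $n$ is necessary. If $g_j=I$, $\E X_j=0$ and $\sum\eps_j^2<\infty$, then $\sigma_n$ is bounded. We do not find the best exponents, and for absolutely continuous noise the gaps in \cite{BDQ} are sharper than ours. Also, Assumption \ref{A1} excludes laws carried by a proper algebraic subgroup modulo scalars, which the contraction hypothesis of \cite{H1,H2} allows.
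\end{remark}

\begin{remark}
In Theorem \ref{CON} one cannot replace $\eta$ by a power of $\beta$. Let $d=3$, let $\theta_j$ be uniform on $\{I,I+E_{13},I+E_{23},I+E_{31},I+E_{32}\}$, and let $A_j=\theta_j\operatorname{diag}(1,1,\eps_j)$. The five matrices generate $SL(3,\mathbb Z)$, so $\beta(A_j)$ is a positive constant. But $P\theta_jP=P$ for $P=\operatorname{diag}(1,1,0)$. If $\sum\eps_j$ is small, then $\|A_n\cdots A_1-\theta_nP\|\le\frac12$ for all $n$, and $s_1/s_2$ stays bounded.
\end{remark}

For bounded matrices the two coefficients are related as follows. The first half of the proof is the linearized form of escape from subvarieties \cite{EMO,BB}.

\begin{proposition}\label{blocks}
Let $k_*=\dim\cP_D$ and $k_*\le k<2k_*$. If $A_1,\dots,A_k$ satisfy Assumptions \ref{A0} and \ref{A1}, then $\alpha(A_k\cdots A_1)\ge\beta^C$ with $C=C(d,M)$.
\end{proposition}
\begin{proof}
Suppose $\beta(A)>0$. The group $\Gamma$ generated by the matrices $g^{-1}g'$, with $g,g'\in\operatorname{supp}(A)$, then acts irreducibly on $\mathfrak{sl}(d,\R)$. Hence an algebraic group containing $\Gamma$ and the scalars either contains $SL(d,\R)$ or is finite modulo scalars. In the second case $\Gamma$ would normalize the orthogonal Lie algebra of some scalar product, which is impossible.

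Let $I_j=\{Q\in\cP_D:Q(A_j\cdots A_1)=0\text{ a.s.}\}$, where the empty product is the identity. Then $I_j$ is the intersection of the left translates of $I_{j-1}$ by the elements of $\operatorname{supp}(A_j)$. If $\dim I_j=\dim I_{j-1}$, these translates coincide. By the first paragraph $I_{j-1}$ is then invariant under $SL(d,\R)$ and the scalars, so its elements vanish on an open set and $I_{j-1}=0$. Therefore $I_k=0$. In other words,
$$
F=\min_{\|Q\|=1}\E[Q(A_k\cdots A_1)^2]
$$
is positive whenever all the $\beta(A_j)$ are.

Up to constants depending on $d$ and $M$, $\beta(A)$ equals
$$
\tilde\beta(A)=\min_e\E\big\|(\wedge^p\operatorname{Ad}A)e\wedge(\wedge^p\operatorname{Ad}A')e\big\|^2,
$$
where $e$ runs over unit Pl\"ucker vectors of all degrees $0<p<d^2-1$. Both $F$ and $G=\prod_j\tilde\beta(A_j)$ are continuous semialgebraic functions of finitely many moments of the pairs $(A_j,A_j^{-1})$. Under Assumption \ref{A0} the possible moments form a compact semialgebraic set, by Carath\'eodory's theorem. On this set $F=0$ implies $G=0$. The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} states that in this situation $F\ge cG^C$ for some $c,C>0$. Finally, $\alpha(A_k\cdots A_1)\ge M^{-2Dk}F$.
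\end{proof}

\section{Growth of the gaps, proof of Theorem \ref{CON}}\label{S3}
In this section constants depend only on $d$. The parameter $\delta>0$ is smaller than such a constant, so that constant factors can be absorbed into powers of $\delta$.

Testing \eqref{cr} on basis vectors and coordinate forms bounds all the $2\times2$ minors by $\eps\|W\|^2$. Since $\gamma_1(\wedge^ig)=\gamma_i(g)$, we get
\begin{equation}\label{gap}
\wedge^iW\text{ is $\eps$-contracting}\quad\Longrightarrow\quad\bbP(\gamma_i(W)\ge C\eps)\le C\eps .
\end{equation}
So it suffices to prove the first assertion of the theorem.

\subsection{Matrices in general position}
Let $m_0=\dim\cP_{2d}$ and $N_0=10^6m_0$. A list $(\theta_1,\dots,\theta_{N_0})$ of invertible matrices is \emph{$\delta$-generic} if, after each is divided by its norm,
\begin{itemize}
\item $|\det\theta_l|\ge\delta$ for all $l$, and
\item every homogeneous polynomial $Q$ of degree at most $2d$ satisfies $|Q(\theta_l)|\ge\delta\|Q\|$ for all but at most $m_0$ indices $l$.
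\end{itemize}
A \emph{noise} is a uniformly chosen member of a $\delta$-generic list, normalized to have norm $1$. For unit vectors $u,w\in\wedge^i\R^d$, the polynomial $\langle w,\wedge^i\theta\, u\rangle$ has norm at least $c$, by irreducibility and compactness. Thus a noise $\theta$ satisfies
\begin{equation}\label{noise}
\bbP\big(|\langle w,\wedge^i\theta\,u\rangle|<\delta^2\big)\le10^{-6}.
\end{equation}
Since $s_d(\theta)\ge\delta$, multiplication by a noise changes each $\gamma_i$ by a factor of at most $\delta^{-1}$.

\begin{lemma}\label{lists}
Let $D=d+2d\binom{N_0-1}{m_0-1}$. There is $C_1$ such that if $\alpha(B)\ge\alpha>0$ and $\delta\le(\alpha/2)^{C_1}$, then $N_0$ independent copies of $B$ form a $\delta$-generic list with probability at least $\delta$.
\end{lemma}
\begin{proof}
Let $Q_1,\dots,Q_{m_0}$ be a basis of $\cP_{2d}$, and consider
$$
\Pi=\prod_l\det\theta_l\prod_{|J|=m_0}\det\big(Q_p(\theta_l)\big)_{p\le m_0,\,l\in J}.
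$$
This is a nonzero polynomial, homogeneous of degree $D$ in each $\theta_l$. Evaluate it at independent copies of $B/\|B\|$. In a fixed basis, the Gram matrix of $\cP_D$ in $L^2$ is at least $c\alpha$ times the identity. Taking its tensor power gives $\E\Pi^2\ge c\alpha^{N_0}$.

All factors of $\Pi$ are bounded. So with probability at least $c\alpha^{N_0}$ each of them has modulus at least $c\alpha^{N_0/2}$. By Cramer's rule, every $Q\in\cP_{2d}$ then has modulus at least $c\alpha^{N_0/2}\|Q\|$ at one of any $m_0$ members of the list. A polynomial of lower degree is first multiplied by a power of a matrix entry, which changes its norm by a bounded factor.
\end{proof}

\subsection{Amplifying a gap}
Consider a product
$$
W=h_m(X_mB_mY_m)h_{m-1}\cdots h_1(X_1B_1Y_1)h_0 .
$$
Here the $h_k$ are deterministic and invertible, $X_k,Y_k$ are noises, the $B_k$ are random invertible matrices, and all are independent. For $0\le k<l\le m+1$ let $H_{kl}$ be the product of the factors strictly between $B_k$ and $B_l$, where $0$ and $m+1$ stand for the two ends of $W$.

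Fix a set $I\subset\{1,\dots,d-1\}$ with $|I|\le2$, and deterministic unit vectors $u_k^i,w_k^i\in\wedge^i\R^d$ for $i\in I$. A pair $1\le k<l\le m$ is \emph{aligned} if
\begin{equation}\label{al}
|\langle w_l^i,\wedge^iH_{kl}\,u_k^i\rangle|\ge\delta^4\|\wedge^iH_{kl}\|,\qquad i\in I .
\end{equation}
When $I=\{i\}$ we may also prescribe vectors $v,v'$ and forms $f,f'$ on $\wedge^i\R^d$. Then $(0,l)$ and $(k,m+1)$ are aligned if, respectively,
$$
|\langle w^i_l,\wedge^iH_{0l}v\rangle|\ge\delta^2\|\wedge^iH_{0l}v\|,\qquad |f(\wedge^iH_{k,m+1}u^i_k)|\ge\delta^2\|f\circ\wedge^iH_{k,m+1}\|,
$$
together with the same inequalities for $v'$ and $f'$. All remaining pairs are declared aligned.

\begin{lemma}\label{peierls}
There is a random set $J\subset\{1,\dots,m\}$ such that:

(i) any two consecutive elements of $J\cup\{0,m+1\}$ are aligned;

(ii) $\bbP(|J|<m/2)\le e^{-m}$;

(iii) given $J$, the noises $X_k,Y_k$, and $(B_k)_{k\notin J}$, the matrices $(B_k)_{k\in J}$ are independent and have their original laws.
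\end{lemma}
\begin{proof}
Write $H_{kl}=Y_lGX_k$ and note that $\|\wedge^iH_{kl}\|\le\|\wedge^iG\|$. Apply \eqref{noise} first to $X_k$ and the top right singular vector of $\wedge^iG$, and then to $Y_l$. This shows that, given all factors other than $X_k$ and $Y_l$, the pair $(k,l)$ fails to be aligned with probability at most $4\cdot10^{-6}$. The same holds for pairs containing $0$ or $m+1$.

Start from $J=\{1,\dots,m\}$. As long as (i) fails, take the first consecutive pair which is not aligned, and delete from $J$ those of its members which lie in $J$. The procedure never examines a matrix $B_k$ whose index is still in $J$. This gives (iii).

Mark each index in one of five ways: not deleted, smaller member of an inner pair, larger member of an inner pair, deleted against $0$, or deleted against $m+1$. Inner pairs are nested like brackets, so the marks determine all the failed pairs. Fix a marking, and order its failed pairs as in some run which produces it. The failure of a pair depends only on factors whose indices are deleted at that step or earlier. Hence the noises $X_k,Y_l$ of each pair do not enter the earlier failures. A marking with $s$ failed pairs therefore has probability at most $(4\cdot10^{-6})^s$. If $|J|<m/2$ then $s\ge m/4$, and $5^m(4\cdot10^{-6})^{m/4}\le e^{-m}$.
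\end{proof}

A \emph{chain of length $n$} is a product $g_n\theta_n\cdots g_1\theta_1g_0$, with independent noises $\theta_j$ and arbitrary deterministic invertible $g_j$. A \emph{segment} is the product of the factors strictly between two of its noises. Two segments are \emph{separated} if at least two noises lie between them.

\begin{lemma}\label{amp}
Suppose that a chain $W$ contains $m$ pairwise separated segments, each of which satisfies $\gamma_i\le\delta^{21}$ with probability at least $\rho$. Then $\wedge^iW$ is $2e^{-\rho m/8}$-contracting.
\end{lemma}
\begin{proof}
Outside an event of probability $e^{-\rho m/8}$, a number $m'\ge\rho m/2$ of the segments satisfy $\gamma_i\le\delta^{21}$. Condition on the segments, and on all noises except the two which border each of these $m'$ segments. We are in the setting of Lemma \ref{peierls} with deterministic $B_k$. Take for $u_k,w_k$ the top left and right singular vectors of $\wedge^iB_k$, and prescribe $v,v',f,f'$. With probability at least $1-e^{-m'}$ we have $k:=|J|\ge m'/2$.

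Drop $\wedge^i$ from the notation, renumber, and write $W=H_kB_kH_{k-1}\cdots B_1H_0$. The inequality in \eqref{cr} is homogeneous. So we may assume that the $B_l$, the inner $H_l$, and $H_0v,H_0v',fH_k,f'H_k$ all have norm $1$. Then $\|B_l-u_lw_l^T\|\le\delta^{21}$.

Put $y_1=H_0v$, $y_{l+1}=H_lB_ly_l$ and $p_l=\langle w_l,y_l\rangle$. If $|p_l|\ge\delta^5\|y_l\|$, then $B_ly_l=p_lu_l$ up to an error of norm at most $\delta^5|p_l|$. By \eqref{al},
$$
|p_{l+1}|\ge(\delta^4-\delta^5)|p_l|,\qquad\|y_{l+1}\|\le(1+\delta^5)|p_l| .
$$
Thus $|p_{l+1}|\ge\delta^5\max(|p_l|,\|y_{l+1}\|)$. Starting from $|p_1|\ge\delta^2$ and ending with $fH_k$, we get $|f(Wv)|\ge\delta^{5(k+1)}$. The same bound holds for $|f'(Wv')|$.

The determinant in \eqref{cr} is at most $\prod_l\|\wedge^2B_l\|\le\delta^{21k}$. The ratio of the two sides is therefore at most $\delta^k<e^{-m'}$.
\end{proof}

\subsection{Finding a new gap}
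We use the convention $\gamma_0=\gamma_d=0$.

\begin{lemma}\label{new}
There are constants $K\ge21$ and $C$ with the following property. Let $0\le a<b\le d$ with $r=b-a\ge2$, and let $n=\lceil\delta^{-13}\rceil$. Let $\theta_1,\dots,\theta_n$ be noises and $P_0,\dots,P_n$ random invertible matrices, all independent. Suppose that each $P_j$ satisfies $\max(\gamma_a,\gamma_b)\le\delta^K$ with probability at least $\frac12$. Then, with probability at least $\delta^C$, some product of consecutive factors of $P_n\theta_n\cdots\theta_1P_0$ satisfies
$$
s_{a+1}/s_b\ge R:=\delta^{-23d}.
$$
\end{lemma}
\begin{proof}
\emph{Step 1: conditioning.} For each $g$ fix a singular value decomposition $g=\sum_ps_pu_pw_p^T$. Put $u^i(g)=u_1\wedge\dots\wedge u_i$ and $w^i(g)=w_1\wedge\dots\wedge w_i$. Let $I=\{a,b\}\setminus\{0,d\}$.

Group the factors into $\lfloor n/3\rfloor$ disjoint blocks $XB^+\Theta B^-Y$, where $X,\Theta,Y$ are three consecutive noises. Call a block usable if both $B^\pm$ satisfy $\max(\gamma_a,\gamma_b)\le\delta^K$, and $\Theta$ lies in the set $\mathcal T$ of members of its list for which
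\begin{equation}\label{mid}
|\langle w^i(B^+),\wedge^i\Theta\,u^i(B^-)\rangle|\ge\delta^2,\qquad i\in I .
\end{equation}
Blocks are usable independently, each with probability at least $\frac15$. So with probability at least $\frac12$ there are at least $n/40$ usable blocks.

Condition on all the $P_j$, on the set of usable blocks, and on the noises outside these blocks. Apply Lemma \ref{peierls} to the usable blocks, with $B=B^+\Theta B^-$, $u^i=u^i(B^+)$ and $w^i=w^i(B^-)$, and condition further as in (iii). With total probability at least $\frac14$, more than $k_0=\lceil\delta^{-12}\rceil$ blocks survive. Our product then contains $Z_{k_0}\cdots Z_1$, where
$$
Z_k=B_{k+1}^-H_kB_k^+\Theta_k .
$$
Only the $\Theta_k$ are still random. They are independent and uniform on the sets $\mathcal T_k$, and $H_k$ satisfies \eqref{al}. Note that \eqref{al} and \eqref{mid} hold automatically for $i=0$ and $i=d$. If one of the matrices $B_k^\pm$, $H_k$ has $s_{a+1}/s_b\ge R$, we are done. Assume that none does.

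\emph{Step 2: reduction to dimension $r$.} Write $\tilde g=\wedge^{a+1}g/\|\wedge^{a+1}g\|$. Define isometries $U(g),V(g):\R^r\to\wedge^{a+1}\R^d$ by
$$
U(g)e_p=u^a(g)\wedge u_{a+p},\qquad V(g)e_p=w^a(g)\wedge w_{a+p},
$$
and let $\Sigma(g)=\operatorname{diag}(s_{a+p}/s_{a+1})_{p\le r}$. Listing the singular values of $\wedge^{a+1}g$ shows that
\begin{equation}\label{trunc}
\|\tilde g-U(g)\Sigma(g)V(g)^T\|\le\max(\gamma_a(g),\gamma_b(g)).
\end{equation}
Sylvester's determinant identity gives, for any $H$,
$$
\det\big(V(g')^T(\wedge^{a+1}H)U(g)\big)=\Delta_a^{r-1}\Delta_b,\qquad\Delta_i=\langle w^i(g'),\wedge^iH\,u^i(g)\rangle .
$$
Abbreviate $U_k=U(B_k^-)$ and $V_k=V(B_k^+)$, and define the $r\times r$ matrices
$$
M_k=\Sigma(B_{k+1}^-)V(B_{k+1}^-)^T\tilde H_kU(B_k^+)\Sigma(B_k^+),\qquad \nu_k=V_k^T(\wedge^{a+1}\Theta_k)U_k .
$$
Both have norm at most $1$, and $M_k$ is deterministic. We have
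$$
\|\wedge^aH\|^{r-1}\|\wedge^bH\|=\|\wedge^{a+1}H\|^r\det\Sigma(H).
$$
So Sylvester's identity, \eqref{al} and \eqref{mid} give $|\det M_k|\ge\delta^{4r}R^{-3r}$ and $|\det\nu_k|\ge\delta^{2r}$. Hence $c_k:=|\det M_k\nu_k|^{-1/r}\le R_1:=\delta^{-6}R^3$. Set
$$
G_k=c_kM_kV_k^T\wedge^{a+1}\Theta_k,\qquad E_k=G_kU_k=c_kM_k\nu_k,\qquad\hat F_k=U_{k+1}G_k .
$$
The $E_k$ are independent, $|\det E_k|=1$, and $\|E_k\|\le\|G_k\|\le R_1$. The matrix $F_k=c_k\tilde B_{k+1}^-\tilde H_k\tilde B_k^+\wedge^{a+1}\Theta_k$ is a scalar multiple of $\wedge^{a+1}Z_k$. By \eqref{trunc} and the definitions,
\begin{equation}\label{FE}
\|F_k-\hat F_k\|\le2R_1\delta^K,\qquad\hat F_l\cdots\hat F_k=U_{l+1}E_l\cdots E_{k+1}G_k .
\end{equation}

\emph{Step 3: the small product grows.} Let $\Gamma_0=I$ and $\Gamma_k=\E[E_k\Gamma_{k-1}E_k^T]$. We claim that
\begin{equation}\label{logdet}
\ln\det\Gamma_k\ge\ln\det\Gamma_{k-1}+\delta^{11}.
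\end{equation}
Put $\Gamma=\Gamma_{k-1}$, $\bar\nu=\nu_k/|\det\nu_k|^{1/r}$ and $\Gamma'=\E[\bar\nu\Gamma\bar\nu^T]$. Then $\det\Gamma'=\det\Gamma_k$ and $\|\Gamma'\|\le\delta^{-4}\|\Gamma\|$. Since $r\ge2$, there is a symmetric matrix $\Xi$ with $\|\Xi\|=1$ and $\tr(\Xi\Gamma')=0$.

The function $Q=\tr(\Xi\nu_k\Gamma\nu_k^T)$ is a homogeneous polynomial in $\Theta_k$ of degree $2(a+1)\le2d$. As $\Theta_k$ ranges over all matrices of norm $1$, $\nu_k$ takes every value $yz^T$ with unit $y,z\in\R^r$. To see this, take a partial isometry which maps $u_p(B_k^-)$ to $w_p(B_k^+)$ for $p\le a$ and acts as $yz^T$ on the next $r$ singular directions. Choosing $y$ and $z$ as eigenvectors of $\Xi$ and $\Gamma$ gives $\|Q\|\ge\|\Gamma\|$.

By genericity, some member of $\mathcal T_k$ has $|Q|\ge\delta\|\Gamma\|$. For that member $\|\bar\nu\Gamma\bar\nu^T-\Gamma'\|\ge\delta\|\Gamma\|/r$. Thus the matrix $\Lambda=\Gamma'^{-1/2}\bar\nu\Gamma\bar\nu^T\Gamma'^{-1/2}$ has mean $I$, and $\|\Lambda-I\|\ge\delta^5/r$ with probability at least $1/N_0$. Now
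$$
\ln\det\Gamma'-\ln\det\Gamma=-\E\ln\det\Lambda=\E[\tr\Lambda-r-\ln\det\Lambda].
$$
Since $y-1-\ln y\ge\frac14\min(1,(y-1)^2)$ for $y>0$, this proves \eqref{logdet}. It follows that
\begin{equation}\label{big}
\E\|E_{k_0}\cdots E_1\|^2\ge\|\Gamma_{k_0}\|\ge\exp(1/(d\delta)).
\end{equation}

Let $R_2=4RR_1^d$ and $R_3=R_1R_2$. Let $p$ be the probability that $\|E_l\cdots E_k\|>R_2$ for some $k\le l\le k_0$. Cut the product $E_{k_0}\cdots E_1$ each time the part accumulated since the last cut has norm greater than $R_2$. By independence, there are at least $j$ cuts with probability at most $p^j$. With exactly $j$ cuts the norm is at most $R_3^{j+1}$. If $p\le R_3^{-2}/2$, the left side of \eqref{big} is therefore at most $2R_3^2$. This is a fixed power of $1/\delta$, contradicting \eqref{big}. Hence $p>R_3^{-2}/2$.

\emph{Step 4: back to the original product.} On the event just considered, take a minimal interval $[k,l]$ with $\|E_l\cdots E_k\|>R_2$. By \eqref{FE}, every product of consecutive $\hat F_j$ within $[k,l]$ has norm at most $R_3$. Expanding in the differences $F_j-\hat F_j$, we get
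$$
\|F_l\cdots F_k-\hat F_l\cdots\hat F_k\|\le R_3\big((1+2R_1R_3\delta^K)^{k_0}-1\big)\le1,
$$
provided $K$ is large in terms of $d$. This is the only place where $K$ is chosen.

The matrix $\hat F_l\cdots\hat F_k$ has norm greater than $R_2$, as one sees by multiplying on the right by $U_k$. It equals $U_{l+1}(E_l\cdots E_k)E_k^{-1}G_k$, where $s_r(E_l\cdots E_k)\le1$ and $\|E_k^{-1}G_k\|\le R_1^r$. Hence
$$
\frac{s_1}{s_r}(F_l\cdots F_k)\ge\frac{R_2-1}{R_1^r+1}\ge R .
$$
For every $g$ we have $(s_1/s_r)(\wedge^{a+1}g)\le s_{a+1}(g)/s_b(g)$. So $Z_l\cdots Z_k$ is the required product.
\end{proof}

\subsection{The induction}
\begin{proposition}\label{chain}
There is $C_2$ such that for every chain $W$ of length $n$ and every $1\le i<d$, the operator $\wedge^iW$ is $3\exp(-\delta^{C_2}n)$-contracting.
\end{proposition}
\begin{proof}
Call $i$ \emph{good} for a chain $W$ if $\wedge^iW$ is $\delta^{K+1}$-contracting. By \eqref{gap}, $\gamma_i(W)\le\delta^K$ then holds with probability at least $\frac34$. An index which is good for a segment is good for every chain containing that segment.

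We show by induction on $q\le d-1$ that all chains of length at least $\delta^{-C(q)}$ have $q$ good indices. The case $q=0$ is trivial. Assume the claim for some $q<d-1$, and take a chain whose length is a much larger power of $1/\delta$. Choose in it many separated segments of length $\lceil\delta^{-C(q)}\rceil$. A proportion at least $2^{-d}$ of them share a set $I$ of $q$ good indices. Enlarge these segments until consecutive ones have a single noise between them, and call them $P_0,P_1,\dots$. Their number can be made larger than any prescribed power of $1/\delta$.

Choose consecutive elements $a<b$ of $I\cup\{0,d\}$ with $b-a\ge2$. Form $m$ runs of $\lceil\delta^{-13}\rceil+1$ consecutive $P_j$, leaving one $P_j$ between successive runs, and apply Lemma \ref{new} to each run. The inequality $s_{a+1}/s_b\ge R$ forces $\gamma_i\le\delta^{23}$ for some $a<i<b$. Counting each $P_j$ as one factor, a run has at most $\delta^{-27}$ products of consecutive factors. So there is a constant $C'$ such that in each run one fixed product and one fixed index $i\in(a,b)$ satisfy $\gamma_i\le\delta^{23}$ with probability at least $\delta^{C'}$.

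If this product begins or ends with a noise, remove that noise. We obtain a segment with $\gamma_i\le\delta^{21}$ with probability at least $\delta^{C'}$. At least $m/d$ runs give the same $i$. For $m=\lceil\delta^{-C'-1}\rceil$, Lemma \ref{amp} shows that $i$ is good for the whole chain. Since $i\notin I$, the induction is complete.

Finally, a chain of length $n$ contains at least $\lfloor n/(\delta^{-C(d-1)}+4)\rfloor$ separated segments for which all indices are good. Apply Lemma \ref{amp} with $\rho=\frac34$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CON}]
Take an integer $q_0\ge1+C_1(C_2+1)$. For each $j$ choose $p_j,g_j,h_j,B_j$ as in the definition of $\eta(A_j)$, with $p_j\alpha(B_j)^{q_0}\ge\eta(A_j)/2$. For $q\ge1$, let $n_q$ be the sum of the $p_j$ over those $j\le n$ with $2^{-q}<\alpha(B_j)\le2^{1-q}$. Then $T_n\le2\sum_qn_q2^{-(q-1)q_0}$. So $n_q\ge2^{(q-1)q_0-q-1}T_n$ for some $q$. With $\delta=2^{-(q+1)C_1}$ this gives $\delta^{C_2+1}n_q\ge cT_n$.

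For the indices counted in $n_q$, generate $A_j$ as follows. With probability $p_j$, draw $N_0$ independent copies of $B_j$, pick one of them uniformly, and multiply it by $g_j$ on the left and $h_j$ on the right. Otherwise use the remaining part of the law. By Lemma \ref{lists}, at least $\delta n_q/2$ indices produce a $\delta$-generic list, outside an event of probability $e^{-\delta n_q/8}$. Condition on everything except the uniform picks from these lists. Up to a scalar, $A_n\cdots A_1$ becomes a chain of length at least $\delta n_q/2$, and Proposition \ref{chain} applies.
\end{proof}

\section{Loss of memory, proof of Theorem \ref{CLT}}
From now on constants may also depend on $M$. Let $W$ be $\eps$-contracting on $\R^d$ with $\eps\le\frac12$, and let $L$ be an invertible matrix independent of $W$. Apply \eqref{cr} with $f$ a row of $L$ and $f'=e_1^T$. We find that for all $v,v'\ne0$, with probability at least $1-d\eps$,
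\begin{equation}\label{ratio}
\left|\ln\frac{\|LWv'\|}{\|LWv\|}-\ln\frac{|e_1^TWv'|}{|e_1^TWv|}\right|\le2\eps .
\end{equation}
For $k<l$ and $y\ne0$ put
$$
\xi_l^k(y)=\ln\big(\|A_l\cdots A_{k+1}y\|/\|A_{l-1}\cdots A_{k+1}y\|\big).
$$
Then $|\xi_l^k|\le\ln M$ and $S_n(x)=\sum_l\xi_l^0(x)$. Using Theorem \ref{CON}, and \eqref{ratio} with $L=I$ and with $L=A_l$, we get
\begin{equation}\label{mem}
\sup_{y,y'}\E|\xi_l^k(y)-\xi_l^k(y')|\le C\exp\Big(-c\sum_{k<j<l}\eta(A_j)\Big).
\end{equation}

To prove Theorem \ref{CLT} we may assume $n\ge\tau$, since $\sigma_n\le n\ln M$. Split $[1,n]$ into intervals with lengths between $\tau$ and $2\tau$. Let $\zeta_i$ be the sum of the $\xi_l^0(x)$ over the $i$-th interval. Let $x_i$ and $\mathcal F_i$ be the direction of the walk and the $\sigma$-field at the end of that interval.

By \eqref{mem}, restarting the walk from another direction at the end of the $k$-th interval changes $\zeta_i$, $i>k$, by at most $C\tau e^{-c(i-k)}$ in $L^1$. Hence the functions
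$$
h_k(y)=\sum_{i>k}\big(\E[\zeta_i\mid x_k=y]-\E\zeta_i\big)
$$
are bounded by $C\tau$. The variables $D_i=\zeta_i-\E\zeta_i+h_i(x_i)-h_{i-1}(x_{i-1})$ are martingale differences. They are bounded by $C\tau$, and their sum is $S_n(x)-\E S_n(x)$.

Summing the same estimate shows that a restart changes $D_i$ by at most $C\tau e^{-c(i-k)}$ in $L^1$. Therefore $v_i=\E[D_i^2|\mathcal F_{i-1}]$ satisfies $|\E[v_i|\mathcal F_{k-1}]-\E v_i|\le C\tau^2e^{-c(i-k)}$ for $k\le i$. As $v_k\ge0$, this gives $|\operatorname{Cov}(v_k,v_i)|\le C\tau^2e^{-c(i-k)}\E v_k$. Thus
$$
\sum_i\E D_i^4+\Var\Big(\sum_iv_i\Big)\le C\tau^2\sigma_n^2 .
$$
The Heyde--Brown inequality \cite{HB,Hae} bounds the Kolmogorov distance between $\hat S_n$ and the normal law by an absolute constant times the $1/5$-th power of the left side divided by $\sigma_n^4$. The theorem follows. \qed

\section{Bounds on the characteristic functions, proof of Theorem \ref{VAR}}
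Let Assumptions \ref{A0} and \ref{A1} hold. Group the matrices into blocks whose lengths lie in $[k_*,2k_*)$, and rename the block products $A_1,\dots,A_n$. This changes $n$ by a bounded factor and replaces $M$ by a power of $M$. By Proposition \ref{blocks}, Lemma \ref{lists}, Theorem \ref{CON} and \eqref{mem}, there is $\delta=\beta^{C}$, as small as we wish in terms of $d$ and $M$, such that:

(a) $N_0$ independent copies of $A_j$ form a $\delta$-generic list with probability at least $\delta$;

(b) the exterior powers of a product of $\ell$ consecutive matrices are $Ce^{-\delta\ell}$-contracting;

(c) $\E|\xi_l^k(y)-\xi_l^k(y')|\le Ce^{-\delta(l-k)}$ for all $y,y'$.

Taking the constant in $\rho_n$ large, we may assume $n\ge\delta^{-10^4}$. The assertion on the gaps in Theorem \ref{VAR} follows from (b) and \eqref{gap}.

\subsection{Frequencies near the origin}
\begin{lemma}\label{cum}
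For $p\ge2$, the $p$-th cumulant of $S_n(x)$ has modulus at most $(p!)^3n\delta^{-2p}$. In particular $\sigma_n^2\le\delta^{-5}n$.
\end{lemma}
\begin{proof}
Let $l_1\le\dots\le l_p$, and let $g=l_{q+1}-l_q$ be the largest gap between consecutive indices. If $g\ge1$, replace $\xi^0_{l_i}(x)$ by $\xi_{l_i}^{l_q}(e_1)$ for all $i>q$. The new variables are independent of the first $q$, so the joint cumulant becomes $0$.

A joint cumulant is a combination of products of moments, with coefficients of total size at most $p^p$. By (c), the original joint cumulant is therefore at most $p^{p+1}C^pe^{-\delta g}$. This bound is trivial for $g=0$. There are at most $p!\,n(g+1)^{p-1}$ unsorted tuples with a given $g$. Finally, $\sum_g(g+1)^{p-1}e^{-\delta g}\le p!(C/\delta)^p$.
\end{proof}

\subsection{Decay at all frequencies}
\begin{proposition}\label{char}
For all real $t$,
$$
|\E e^{itS_n(x)}|\le2\exp\Big(-\delta^{30}n\,\frac{\min(t^2,1)}{\ln^2(2+|t|)}\Big).
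$$
\end{proposition}
\begin{proof}
For $y\ne0$ let $\psi_k(y)=\E\exp\big(it\sum_{k<l\le n}\xi_l^k(y)\big)$, and let $a_k=\sup|\psi_k|$. Replacing the increments one at a time gives
\begin{equation}\label{tele}
|\psi_k(y)-\psi_k(y')|\le|t|\sum_{l>k}a_l\,\E|\xi_l^k(y)-\xi_l^k(y')| .
\end{equation}
Fix $t\ne0$ and set
$$
\ell_0=\lceil\delta^{-2}\ln(2+|t|)\rceil,\quad L=2\ell_0+2,\quad\phi_0=\frac{\delta^{11}|t|}{1+|t|},\quad\kappa=\frac{\delta^3\phi_0^2}{\ell_0},\quad\eps=\frac{\delta^{50}}{(1+|t|)^2}.
$$
Then $Ce^{-\delta\ell_0}\le\eps$. We prove by backward induction that $a_k\le b_k:=(1-\kappa)^{\lfloor(n-k)/L\rfloor}$. The case $k=0$ implies the proposition. The bound is trivial for $k>n-L$, so let $k'=k+L\le n$ and fix a unit vector $y$.

\emph{A window with a prescribed gap.} Let $\gamma_*=\delta^5/(1+|t|)$. By (b) and \eqref{gap}, the product of the $\ell_0$ matrices starting from $A_{k+2}$ has $\gamma_1\le\gamma_*$ with probability at least $\frac12$. Each factor changes $\gamma_1$ by a factor of at most $M^2$, and the empty product has $\gamma_1=1$. Hence there is a deterministic $\ell\le\ell_0$ for which $W=A_{k+\ell+1}\cdots A_{k+2}$ satisfies
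\begin{equation}\label{win}
M^{-2}\gamma_*\le\gamma:=\gamma_1(W)\le\gamma_*
\end{equation}
with probability at least $1/(2\ell_0)$.

Write $A_{k'}\cdots A_{k+1}=YA_{k+\ell+2}WA_{k+1}$, where $Y$ has at least $\ell_0$ factors. Realize $A_{k+1}$ and $A_{k+\ell+2}$ as uniform picks from lists $(\theta_q)$ and $(\theta'_p)$ of $N_0$ independent copies. With $v_{pq}=\theta_p'W\theta_qy$ we have
\begin{equation}\label{avg}
\psi_k(y)=b_{k'}\,\E\Big[N_0^{-2}\sum_{p,q}z_{pq}\Big],\qquad z_{pq}=e^{it\ln\|Yv_{pq}\|}\,\psi_{k'}(Yv_{pq})/b_{k'},
\end{equation}
and $|z_{pq}|\le1$. Let $\Omega$ be the diameter of the set of values $\psi_{k'}(Yv_{pq})/b_{k'}$. For $l>k'$ we have $a_l\le b_l\le2e^{\delta(l-k')/2}b_{k'}$. So \eqref{tele} and (c) show that the mean of $\Omega$ over $Y$ is at most $C|t|\eps/\delta\le\phi_0/400$.

Consequently, the following hold together with probability at least $\delta^2/(4\ell_0)$:
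\begin{itemize}
\item both lists are $\delta$-generic, and \eqref{win} holds;
\item $\Omega\le\phi_0/100$;
\item \eqref{ratio} holds for $Y$, with the identity as outer factor, for all pairs among the vectors $v_{pq}$.
\end{itemize}
We work on this event.

\emph{A cross ratio of the right size.} Let $f$ be the form $e_1^TY$. Cross ratios are unaffected by scalars, so in this paragraph $f$, $W$ and the members of the lists are normalized to have norm $1$. Let $w_1,w_2$ be the top right singular vectors of $W$. We apply genericity to linear polynomials.

Choose $q$ with $|\langle w_1,\theta_qy\rangle|\ge\delta$. Then choose $q'$ with the same property and with $|\langle w_1\wedge w_2,\theta_qy\wedge\theta_{q'}y\rangle|\ge\delta^2$. The vectors $z=W\theta_qy$ and $z'=W\theta_{q'}y$ have norms in $[\delta,1]$, and $\delta^2\gamma\le\|z\wedge z'\|\le\gamma$.

Choose $p$ with $|f(\theta'_pz)|,|f(\theta_p'z')|\ge\delta^2$. The vector $\zeta=f(\theta'_pz)z'-f(\theta'_pz')z$ satisfies $\|\zeta\|\ge\|\zeta\wedge z\|\ge\delta^4\gamma$. Finally choose $p'$ with the same two properties as $p$ and with $|f(\theta'_{p'}\zeta)|\ge\delta\|\zeta\|$. Then
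$$
\delta^5\gamma\le\Big|1-\frac{f(v_{pq'})f(v_{p'q})}{f(v_{pq})f(v_{p'q'})}\Big|\le\delta^{-4}\gamma .
$$
By \eqref{ratio} and \eqref{win}, the phase
$$
\phi=t\ln\frac{\|Yv_{pq}\|\,\|Yv_{p'q'}\|}{\|Yv_{pq'}\|\,\|Yv_{p'q}\|}
$$
satisfies $\phi_0\le|\phi|\le1$.

\emph{Cancellation.} Let $\bar z$ be the average of all the $z_{pq}$, and write $|\bar z|=1-s$. The mean square deviation from $\bar z$ is at most $2s$, so each $z_{pq}$ is within $N_0\sqrt{2s}$ of $\bar z$. Either $s\ge c$, or all the $|z_{pq}|$ are at least $\frac12$. In the second case
$$
4N_0\sqrt{2s}\ge|z_{pq}z_{p'q'}-z_{pq'}z_{p'q}|\ge\tfrac14|e^{i\phi}-1|-4\Omega\ge\phi_0/6 .
$$
In both cases $s\ge c\phi_0^2$. Now \eqref{avg} gives $|\psi_k(y)|\le(1-c\phi_0^2\delta^2/\ell_0)b_{k'}\le b_k$.
\end{proof}

At $t^2=2/(\delta^{31}n)$, Proposition \ref{char} gives $|\E e^{itS_n(x)}|\le\frac12$. On the other hand, $|\E e^{itS_n(x)}|\ge1-t^2\sigma_n^2/2$. Hence $\sigma_n^2\ge\delta^{32}n$, and the proof of Theorem \ref{VAR} is complete. \qed

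\section{Edgeworth expansions and the local CLT, proof of Theorems \ref{EDGE} and \ref{LLT}}
We keep the notation of the previous section. Let $\Delta=\delta^{54}\sqrt n$, so that $n^{0.49}\le\Delta\le\sigma_n$ and $\Delta^{-1}\le\rho_n$. Lemma \ref{cum} and the lower bound on $\sigma_n$ give
\begin{equation}\label{lam}
|\lambda_p|\le(p!)^3\Delta^{2-p},\qquad p\ge3 .
\end{equation}
This proves the bound on the coefficients of $\pi_r$. We may assume that $n$ is large in terms of $r$. Let $m$ be an even integer nearest to $n^{1/10}$, and put $t_1=e^{-2}\sqrt m$ and $\chi(t)=\E e^{it\hat S_n}$.

Let $G(z)=\sum_{p=2}^m\lambda_pz^p/p!$. Up to order $m$, the Taylor coefficients of $e^G$ are the numbers $\E\hat S_n^p/p!$. For $|z|\le\sqrt m$ and $3\le p\le m$, the bounds $(p!)^2|z|^p\Delta^{2-p}$ on the terms of $G$ decrease with ratio at most $m^{5/2}/\Delta\le\frac12$. Thus $|G(z)-z^2/2|\le72|z|^3/\Delta\le1$.

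By Cauchy's estimate on the circle $|z|=\sqrt m$, the $p$-th coefficient of $e^G$ is at most $e^mm^{-p/2}$. Since $m$ is even, the Taylor remainder of $\chi$ at order $m$ is at most $|t|^m\E\hat S_n^m/m!$. Therefore
$$
|\chi(t)-e^{G(it)}|\le3e^{-m}|t|/t_1,\qquad|t|\le t_1 .
$$
The terms of $G(it)$ with $p>r+2$ add up to $O_r(|t|^{r+3}\Delta^{-r-1})$, and $(1+t_1)^3\le\Delta$. Expand $\exp(G(it)+t^2/2)$ to order $r$, and put $\chi_r(t)=e^{-t^2/2}(1+\sum_{j=1}^r\pi_j(it))$. For $|t|\le t_1$ we obtain
\begin{equation}\label{low}
|\chi(t)-\chi_r(t)|\le C_r\Delta^{-r-1}(|t|^{r+3}+|t|^{3r+3})e^{-t^2/2}+3e^{-m}|t|/t_1 .
\end{equation}

Next we use Proposition \ref{char}. For $|t|\le\sigma_n$ it gives $|\chi(t)|\le2\exp(-\delta^{36}t^2)$. For $\sigma_n\le|t|\le\exp(n^{1/4})$ it gives $|\chi(t)|\le2\exp(-n^{0.49})$. Hence
\begin{equation}\label{high}
\int_{t_1\le|t|\le\exp(n^{1/4})}\big(|\chi(t)|+|\chi_r(t)|\big)\,dt\le C_r\exp(-n^{1/20}).
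\end{equation}

The function $\chi_r$ is the Fourier--Stieltjes transform of $\mathcal E_r$. Esseen's inequality \cite[Section XVI.3]{Fel} states that for every $U>0$,
$$
\sup_u|\bbP(\hat S_n\le u)-\mathcal E_r(u)|\le\frac1\pi\int_{-U}^U\frac{|\chi(t)-\chi_r(t)|}{|t|}\,dt+\frac{24\sup|\mathcal E_r'|}{\pi U}.
$$
Taking $U=\Delta^{r+1}$ and using \eqref{low} and \eqref{high} proves Theorem \ref{EDGE}.

For Theorem \ref{LLT}, let $J=[u,u+h]$ and $B=n/h$. The lower bound on $h$ ensures that $B\sigma_n\le\exp(n^{1/4})$. By the Beurling--Selberg construction \cite{Vaa}, there are continuous integrable functions $F_-\le\mathbf 1_J\le F_+$ whose Fourier transforms vanish outside $[-B,B]$, with $\int|F_\pm-\mathbf 1_J|=2\pi/B$. These transforms are bounded by $2h$.

Let $Z$ be normal with the same mean and variance as $S_n(x)$. Fourier inversion, together with \eqref{low} and \eqref{high} for $r=0$, gives
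$$
|\E F_\pm(S_n(x))-\E F_\pm(Z)|\le\frac{h}{\pi\sigma_n}\int_{|t|\le B\sigma_n}|\chi(t)-e^{-t^2/2}|\,dt\le\frac{Ch}{\sigma_n\Delta}.
$$
Moreover,
$$
\E F_\pm(Z)=\frac h{\sigma_n}\Big(\varphi\Big(\frac{u-\E S_n(x)}{\sigma_n}\Big)+O(n^{-1}+\sigma_n^{-1})\Big).
$$
Since $\bbP(S_n(x)\in J)$ lies between $\E F_-(S_n(x))$ and $\E F_+(S_n(x))$, the theorem follows. \qed

\end{document}
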